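\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{H_{S^1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Failure of hard Lefschetz for circle actions\\
with isolated fixed points below the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karshon asked whether a Hamiltonian circle action with isolated fixed points
forces the hard Lefschetz property. We show that it does not if the maximum of
the moment map is allowed to be non-isolated. In each even dimension at least
eight, we construct a closed simply connected example in which every other fixed
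point is isolated. We also show that crossing isolated fixed points alone can
destroy the hard Lefschetz property of the reduced spaces and the log-concavity
of their volume. Karshon's question itself remains open.
\end{abstract}

\section{Introduction}

A circle action on a symplectic manifold $(M,\omega)$ of dimension $2n$ is
Hamiltonian if it is the Hamiltonian flow of a function $H$, the moment map. Each
regular value $t$ of $H$ gives a symplectic orbifold
\[
X_t=H^{-1}(t)/S^1,
\]
called the reduced space. The symplectic volume of $X_t$, as a function of $t$,
is the Duistermaat--Heckman function. A closed symplectic manifold satisfies hard
Lefschetz if the maps
\[
[\omega]^{n-j}\colon H^j(M;\R)\to H^{2n-j}(M;\R),\qquad 0\le j\le n,
\]
are isomorphisms.

For a holomorphic action on a closed K\"ahler manifold, both $M$ and the spaces
$X_t$ satisfy hard Lefschetz, and the Duistermaat--Heckman function is
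log-concave \cite{Gr,Ok}. All three statements fail for general Hamiltonian
actions. Karshon \cite{Kar} found a counterexample to log-concavity, Lin
\cite{Lin} showed that reduction can destroy hard Lefschetz, and Cho \cite{Cho16}
used a circle action to deform a K\"ahler form into one that violates it. These
examples have fixed components of positive dimension at both ends of the moment
map. Their reduced spaces, such as tori and K3 surfaces, have no counterpart for
actions with isolated fixed points.

In 2005 Karshon asked whether a closed symplectic manifold satisfies hard
Lefschetz if it has a Hamiltonian circle action with isolated fixed points.
Tolman asked whether its even Betti numbers are at least unimodal
\cite[Problems 4.2 and 4.3]{JHKLM}. Cho and Kim proved hard Lefschetz for
six-dimensional Hamiltonian GKM manifolds \cite{CK18} and unimodality in
dimension eight \cite{CK14}. Cho recently proved unimodality in dimension ten
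\cite{Cho26}.

Wall-crossing offers a natural approach to these questions. Near an isolated
minimum the reduced space is a weighted projective space, and at each later
isolated fixed point it changes by a weighted blow-up, blow-down or flip
\cite{GS,Go}. In McMullen's proof of hard Lefschetz for simple polytopes
\cite{McM}, the theorem is carried across such flips one at a time. So one can
ask the one-sided form of Karshon's question: does $X_t$ satisfy hard Lefschetz
whenever the part of the manifold below level $t$ is compact and has only
isolated fixed points? A positive answer would settle the original question,
because $M$ is a reduced space of $M\times\C$.

Here we answer the one-sided question in the negative. In every dimension
$2n\ge 8$ we construct a compact sublevel set with isolated fixed points whose top
reduced space is smooth and violates hard Lefschetz (Theorem~\ref{thm_quot}). The
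bound on the dimension is sharp. In the same dimensions we construct closed
simply connected manifolds that violate hard Lefschetz, although all fixed points
outside the maximum are isolated (Theorem~\ref{thm_closed}). We also give compact
sublevel sets with isolated fixed points whose Duistermaat--Heckman function has
a strict local minimum (Theorem~\ref{thm_DH}). We do not know how to make the
maximum isolated as well, so the questions of Karshon and Tolman are not settled
here.

\bigskip

The construction has two ingredients. The first is a surgery that creates an
isolated fixed point along an isotropic two-sphere in a six-dimensional reduced
space. It is a relative of the symplectic conifold transition of Smith, Thomas
and Yau \cite{STY}. Since the sphere is subcritical, the $h$-principle supplies it
in any spherical class satisfying three numerical conditions. At height $\delta$
above the new fixed point, the surgery changes the Lefschetz form by a positive
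term of rank one and of order $\delta$.

One such term is too small to matter. The second ingredient is a packing
argument, which provides far more than $1/\delta$ disjoint sites for the surgery,
all contributing in the same direction. One version of it uses the action of
$U(2,2)$ on the resolved conifold. This noncompact symmetry is familiar from
Penrose's twistor theory, and its restriction to the isometries of hyperbolic
four-space was used in symplectic geometry by Fine and Panov \cite{FP}.

The examples show that a positive answer to Karshon's question cannot come from an
induction on the level that uses only the fixed points already crossed. It must
use the hypothesis at both ends of the moment map.

\section{Hamiltonian fillings}

Cohomology has real coefficients and $S^1=\R/\Z$. We scale the norm on $\C$ so
that the disc $|z|^2\le a$ has area $a$. Near an isolated fixed point $p$ with
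weights $w_1,\dots,w_n$ we then have $H=H(p)+\sum w_j|z_j|^2$. Write
$w(p)=w_1\cdots w_n$ and $W_{\le t}=\{H\le t\}$.

\begin{defn}
A {\em Hamiltonian filling} is a compact connected symplectic manifold $W$ with an
effective Hamiltonian circle action such that
\begin{itemize}
\item there are finitely many fixed points,
\item the maximal value $T$ of $H$ is regular, and $\partial W=H^{-1}(T)$.
\end{itemize}
\end{defn}

If the action on $\partial W$ is free, then collapsing the boundary orbits gives a
closed symplectic manifold $\overline W$, the symplectic cut \cite{Le}. Its fixed
set consists of the fixed points of $W$ and the maximum $X_T$. The moment map of
$\overline W$ is a Morse--Bott function with even indices and an isolated minimum,
so $\overline W$ is simply connected.

\subsection{Equivariant cohomology}

Let $u$ generate $\HS^2(pt)$. For $\alpha\in\HS^2(W)$ write
$\alpha|_p=\alpha(p)u$. Restriction to a regular level gives the Kirwan map
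$\kappa\colon\HS^*(W)\to H^*(X_t)$. We choose the sign of $u$ so that the
equivariant extension $\omega_t$ of $[\omega]$ that maps to the reduced symplectic
class satisfies
\[
\omega_t(p)=t-H(p).
\]
For $S\in H_2(X_t)$ we abbreviate $\la\kappa(\alpha),S\ra$ to $\la\alpha,S\ra$.
Define polynomials on $\HS^2(W)$ by summing over the fixed points:
\[
V_j(\alpha)=\sum_p\frac{\alpha(p)^j}{w(p)}.
\]
We recall the following facts from \cite{Ki,Kal}.

\begin{lem}\label{lem_kirwan}
Let $W$ be a Hamiltonian filling of dimension $2n$.
\begin{enumerate}
\item Let $t>\min H$ be a regular value. Restriction gives an isomorphism
\[
\HS^2(W)\cong\HS^2(W_{\le t})\oplus\bigoplus_p\R,
\]
where $p$ runs over the fixed points above level $t$ with exactly one negative
weight.
\item The map $\kappa\colon\HS^*(W)\to H^*(X_T)$ is onto, the space $X_T$ has no
odd cohomology, and $\int_{X_T}\kappa(\alpha)^{n-1}=V_{n-1}(\alpha)$.
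\item If the action on $\partial W$ is free, then there is a surjection
$\kappa\colon\HS^*(W)\to H^*(\overline W)$ that takes $\omega_T$ to the symplectic
class, with $\int_{\overline W}\kappa(\alpha)^n=V_n(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Passing a fixed point with $j$ negative weights contributes a free $\R[u]$-module
generated in degree $2j$. The generator restricts at that point to a nonzero
multiple of $u^j$. All degrees are even, so the long exact sequences split. This
proves (1) and shows that $\HS^*(W)$ is even.

The same argument for $-H$ shows that $\HS^*(W,\partial W)$ is free. Since
$H^*(X_T)$ is a torsion module, the connecting map vanishes and $\kappa$ is onto.
The integral is given by Kalkman's localization formula \cite{Kal}.

For (3), apply (2) to $\{H+|z|^2\le T\}\subset W\times\C$. This filling retracts
onto $W$, has the same numbers $w(p)$, and has top reduced space $\overline W$.
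\end{proof}

Two kinds of spheres in reduced spaces will occur. If two weights at $p$ equal
$1$, the corresponding coordinate plane reduces, just above $H(p)$, to a sphere
$\ell$ with
\begin{equation}\label{eq_up}
\la\alpha,\ell\ra=\alpha(p),\qquad \la c_1,\ell\ra=\sum w_j.
\end{equation}
If two weights equal $-1$, the plane reduces, just below $H(p)$, to a sphere $S$
with
\begin{equation}\label{eq_down}
\la\alpha,S\ra=-\alpha(p),\qquad \la c_1,S\ra=-\sum w_j.
\end{equation}
Both formulas follow from the linear model, on which $\alpha=\alpha(p)u$.

\begin{lem}[Hessian criterion]\label{lem_hess}
Suppose that the action on $\partial W$ is free. Let $Y$ be $X_T$ or
$\overline W$, and let $2d=\dim Y$. Let $E$ be a subspace of the kernel of
$\kappa\colon\HS^2(W)\to H^2(Y)$. Suppose that the Hessian determinant $\Delta$ of
$V_d$ on $\HS^2(W)/E$ is not identically zero. Then
\[
[\omega_Y]^{d-2}\colon H^2(Y)\to H^{2d-2}(Y)
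\]
is an isomorphism if and only if $\Delta(\omega_T)\neq0$.
\end{lem}

\begin{proof}
The polynomial $V_d$ factors through $\kappa$. Since $\Delta$ is not identically
zero, we get $E=\ker\kappa$ and hence $\HS^2(W)/E\cong H^2(Y)$. The Hessian at
$\omega_T$ is $d(d-1)$ times the Lefschetz form
$(x,y)\mapsto\int_Yxy[\omega_Y]^{d-2}$. Now use Poincar\'e duality.
\end{proof}

\subsection{Raising the dimension}

Suppose that $[T-\epsilon,T]$ consists of regular values. Let $S^2$ have area
$\epsilon$ and let the circle rotate it with moment image $[0,\epsilon]$. For the
diagonal action,
\[
W'=(W\times S^2)_{\le T}
\]
is a Hamiltonian filling of dimension $2n+2$. If the action on $W$ is free over
$[T-\sigma,T]$ with $\sigma>\epsilon$, then the action on $W'$ is free over
$[T-\sigma+\epsilon,T]$.

We have $\HS^2(W')=\HS^2(W)\oplus\R$, where the class $(\alpha,e)$ takes the
values $\alpha(p)$ and $\alpha(p)-e$ at the two fixed points over $p$. The class
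$\omega_t$ of $W'$ is $(\omega_t,\epsilon)$. The new weights are $1$ and $-1$, so
the polynomials of $W'$ are
\begin{equation}\label{eq_stab}
V'_{j+1}(\alpha,e)=V_{j+1}(\alpha)-V_{j+1}(\alpha-eu)
=(j+1)\int_0^eV_j(\alpha-su)\,ds.
\end{equation}

\begin{lem}[Stabilization]\label{lem_stab}
Suppose that $d\ge2$ and that $V_d$ factors through the $N$-dimensional space
$\HS^2(W)/E$, with Hessian determinant $\Delta$. Then $V'_{d+1}$ factors through
$\HS^2(W')/E$. Its Hessian determinant satisfies
\[
\Delta'(\alpha,e)=-c\,e^{N-1}V_d(\alpha)\Delta(\alpha)+O(e^N),
\]
where $c>0$ depends only on $d$ and $N$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq_stab}. Let $Q$ and $g$ be the Hessian and
gradient of $V_d$ at $\alpha$. The Hessian of $V'_{d+1}/(d+1)$ is
\[
\begin{pmatrix} eQ+O(e^2)&g+O(e)\\ g^{\rm t}+O(e)&O(1)\end{pmatrix}.
\]
Its determinant is $-e^{N-1}g^{\rm t}\operatorname{adj}(Q)g+O(e^N)$. Euler's
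identities $Q\alpha=(d-1)g$ and $g^{\rm t}\alpha=dV_d(\alpha)$ give
$g^{\rm t}\operatorname{adj}(Q)g=\frac{d}{d-1}V_d(\alpha)\Delta(\alpha)$.
\end{proof}

\section{Creating isolated fixed points}

In this section all Hamiltonian circle manifolds have dimension eight.

\subsection{Blowing up a free orbit}\label{sub_blow}

A free orbit has a neighborhood modeled on $\C^3\times S^1\times\R$, with moment
map the last coordinate $t$. This model is toric, with action coordinates
$x_1,x_2,x_3\ge0$ and $t$. We will cut it in two ways.

The first cut imposes
\begin{equation}\label{eq_cutI}
x_1+x_2+x_3\ge t-t_1.
\end{equation}
It creates one fixed point, at level $t_1$, with weights $(-1,1,1,1)$. The action
is free elsewhere. At level $t$ the model changes only where
$x_1+x_2+x_3\le t-t_1$.

The second cut imposes
\begin{equation}\label{eq_cutII}
y:=x_1+x_2+2x_3-t+1\ge0,\qquad y':=x_1+x_2+x_3-t+\tfrac32\ge0.
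\end{equation}
Since $x_3+y'=y+\frac12$, the resulting polyhedron is covered by the sets
$\{y'>0\}$ and $\{x_3>0\}$. They have the unimodular coordinates
$(x_1,x_2,x_3,y)$ and $(x_1,x_2,y,y')$, so the cut is smooth. In these coordinates
\[
t=1+x_1+x_2+2x_3-y=2+x_1+x_2+y-2y'.
\]
Thus there are two fixed points, at levels $1$ and $2$, with weights $(-1,1,1,2)$
and $(-2,1,1,1)$. The action is free away from the sphere $x_1=x_2=y=0$ that joins
them. At level $t$ the model changes only where $x_1+x_2+x_3\le t-1$.

\subsection{Surgery along isotropic spheres}

Give $S^3\subset\C^2$ the round metric whose great circles have length $1$, and
write $|\xi|$ for the norm of a covector. Let $J_1,J_2$ be the moment maps on
$T^*S^3$ for the rotations of the two coordinates. Then $J=J_1+J_2$ generates the
lift of the Hopf action.

\begin{lem}\label{lem_model}
Let $x_1,x_2,x_3$ be the action coordinates on $\C^3$. There is a
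symplectomorphism
\[
\{J<|\xi|\}\subset T^*S^3\quad\longrightarrow\quad\{x_3<x_1+x_2\}\subset\C^3
\]
under which $|\xi|=x_1+x_2$ and $J=2x_3-x_1-x_2$.
\end{lem}

\begin{proof}
Away from the zero section, $J_1,J_2,|\xi|$ generate an action of a three-torus.
Its moment image is the cone $|J_1|+|J_2|\le|\xi|$ without its vertex. The kernel
of the action is generated by $(\frac12,\frac12,\frac12)$, since the geodesic flow
at time $\frac12$ is the antipodal map. Hence
\[
x_1=\tfrac12(|\xi|+J_1-J_2),\qquad x_2=\tfrac12(|\xi|-J_1+J_2),\qquad
x_3=\tfrac12(|\xi|+J_1+J_2)
\]
generate an effective action. In these coordinates the cone is given by
$x_i\ge0$ and $x_3\le x_1+x_2$, and its last facet is $J=|\xi|$.

The two sets in the statement are therefore connected toric manifolds, with
moment maps that are proper over the same open half-space and have the same convex
image. Such manifolds are equivariantly symplectomorphic \cite{KL}.
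\end{proof}

Fix an integer $m\ge1$. Let the circle act on $T^*S^3\times\C$ with moment map
$J+m|v|^2$, where $v$ is the coordinate on $\C$. This action is free. Put
\[
U_\rho=\{|\xi|<\rho,\ |v|^2<\rho\}.
\]
By Lemma~\ref{lem_model}, the negative levels of $T^*S^3\times\C$ agree with those
of $\C^4$ with weights $(-1,-1,2,m)$. The punctured plane $x_3=v=0$ corresponds to
$\{J=-|\xi|<0,\ v=0\}$, which is a bundle of open rays over the zero section. So
the sphere $S^3/S^1$ is homologous to the sphere of \eqref{eq_down}. With the
corresponding orientation, $u$ takes the value $-1$ on it and $c_1$ takes the value
$-m$.

\begin{lem}[Surgery sites]\label{lem_site}
Let $N$ be a Hamiltonian circle manifold on which the action is free at level
$t_0$. Let $S\in H_2(X_{t_0};\Z)$ be a spherical class with
\[
\la\omega_{t_0},S\ra=0,\qquad\la u,S\ra=-1,\qquad\la c_1,S\ra=-m.
\]
Then for some $\rho>0$ there is an equivariant symplectic embedding
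$U_\rho\to N$, with $H=t_0+J+m|v|^2$, under which $S^3/S^1$ represents $S$.
\end{lem}

\begin{proof}
Represent $S$ by an embedding $f\colon S^2\to X_{t_0}$. The bundle
$TS^2\otimes\C$ is trivial, so it embeds in the rank three complex bundle
$f^*TX_{t_0}$. This gives an isotropic monomorphism $TS^2\to f^*TX_{t_0}$. It is
homotopic to $df$ through monomorphisms, because the Stiefel manifold $V_2(\R^6)$
is $3$-connected. Also, $f$ pulls back the symplectic form to an exact form. By
Gromov's $h$-principle, an embedding of less than half the dimension with these
two properties is isotopic to an isotropic embedding \cite[Section 12.4]{EM}.

The preimage of the isotropic sphere in $H^{-1}(t_0)$ is an invariant isotropic
submanifold of $N$. Since $\la u,S\ra=-1$, it is $S^3$ with the Hopf action. Its
symplectic normal bundle is pulled back from that of the two-sphere, which is a
complex line bundle of degree $\la c_1,S\ra=-m$. The same is true in the model
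$T^*S^3\times\C$. The equivariant isotropic neighborhood theorem now gives the
embedding.
\end{proof}

\begin{prop}[Surgery]\label{prop_surgery}
Let $U_\rho\subset N$ be as in Lemma~\ref{lem_site}. Let $0<\delta<\rho$, and let
$\epsilon>0$ with $2\epsilon\ne\delta$. One can replace a compact subset of
$U_\rho\cap\{t_0\le H\le t_0+\delta\}$ by another compact set, turning
$N_{\le t_0+\delta}$ into a Hamiltonian circle manifold with the following
properties.
\begin{enumerate}
\item There is a new fixed point $p$ at level $t_0$ with weights $(-1,-1,2,m)$.
Every equivariant class $\alpha$ of degree two satisfies
$\alpha(p)=-\la\alpha,S\ra$, where $S$ is taken just below level $t_0$.
\item If $2\epsilon<\delta$, there is a second new fixed point at level
$t_0+2\epsilon$ with weights $(-2,1,1,m)$. There are no other new fixed points.
\item If $m=1$, the action on the inserted set is free above level
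$t_0+2\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $t_0=0$. Let $Y$ be the smooth symplectic cut of $\C^3$ given by
\[
y:=\epsilon+x_1+x_2-x_3\ge0.
\]
On $Y\times\C$ use the moment map
\begin{equation}\label{eq_newH}
H'=2x_3-x_1-x_2+m|v|^2=2\epsilon+x_1+x_2-2y+m|v|^2.
\end{equation}
Consider the sets
\begin{align*}
U&=U_\rho\cap\{H\le\delta\}, & A&=U\cap\{J=|\xi|\},\\
U'&=\{x_1+x_2<\rho,\ |v|^2<\rho,\ H'\le\delta\}, & A'&=U'\cap\{x_3\ge x_1+x_2\}.
\end{align*}
Lemma~\ref{lem_model} identifies $U\setminus A$ with $U'\setminus A'$. This
identification takes $H$ to $H'$, and it takes $\mu=\max(|\xi|,|v|^2)$ to
$\mu'=\max(x_1+x_2,|v|^2)$. Both $\mu\colon U\to[0,\rho)$ and
$\mu'\colon U'\to[0,\rho)$ are proper.

On $A$ we have $H=|\xi|+m|v|^2$, and on $A'$ we have $H'\ge x_1+x_2+m|v|^2$. Thus
$A$ and $A'$ are compact, lie at nonnegative levels, and are contained in
$\{\mu\le\delta\}$ and $\{\mu'\le\delta\}$. We can therefore replace $U$ by $U'$,
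gluing along the common region $\delta<\mu<\rho$. The effect is to replace $A$ by
$A'$.

The fixed points and their weights can be read from \eqref{eq_newH}. The formula
for $\alpha(p)$ is \eqref{eq_down}. If $m=1$, a point with nontrivial stabilizer
has $x_1=x_2=v=0$, and hence $H'\le2\epsilon$.
\end{proof}

\subsection{Packing}

The resolved conifold is the symplectic quotient
\[
Z=\{(z,w)\in\C^2\times\C^2:\ |z|^2-|w|^2=1\}/S^1,
\]
where the circle acts with weight $1$ on $z$ and weight $-1$ on $w$. It is the
total space of $\mathcal O(-1)^{\oplus2}$ over the sphere $C=\{w=0\}$. This sphere
has area $1$, and $\la c_1,C\ra=0$. For $A\ge1$ put
\[
D_A=\{|z|^2+|w|^2\le A\}\subset Z.
\]

\begin{lem}[Packing the conifold]\label{lem_packI}
For every $A\ge1$ there is $\gamma>0$ such that, for each integer $k\ge1$, the set
$\{|w|^2<\gamma k\}$ contains $k^3$ disjoint images of $D_A$ under
symplectomorphisms of $Z$ that are isotopic to the identity.
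\end{lem}

\begin{proof}
Put $p=(z+\bar w)/\sqrt2$ and $q=(z-\bar w)/\sqrt2$. The circle acts on $(p,q)$ by
scalars, and
\[
|z|^2-|w|^2=2\operatorname{Re}\la p,q\ra,\qquad |z|^2+|w|^2=|p|^2+|q|^2.
\]
Up to a constant, the symplectic form is the imaginary part of the Hermitian form
$|z|^2-|\bar w|^2$. So the connected group $U(2,2)$ of this form acts
symplectically on $Z$. It contains the maps
\[
g_B(p,q)=(p+Bq,q),\quad B\in\mathfrak{su}(2),\qquad\qquad
d_k(p,q)=(p/\sqrt k,\ \sqrt k\,q).
\]
The operator norm on $\mathfrak{su}(2)\cong\R^3$ is Euclidean, and
$|Bq|=|B|\,|q|$.

On $D_A$ we have $|p|,|q|\le\sqrt A$. Since $2|p||q|\ge1$, we also have
$|q|\ge1/(2\sqrt A)$. If $|B|>4A$, it follows that $|p+Bq|>\sqrt A$, so $g_BD_A$
is disjoint from $D_A$. As $g_Bg_{B'}=g_{B+B'}$, the $k^3$ sets
\[
d_kg_BD_A,\qquad B\in5A\cdot\{1,\dots,k\}^3,
\]
are pairwise disjoint. For these $B$ we have $|B|\le9Ak$, and so
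$|p+Bq|\le10A^{3/2}k$ on $D_A$. Hence all of the sets lie in $D_{101A^3k}$, and we
may take $\gamma=101A^3$.
\end{proof}

The second packing result is used only for the Duistermaat--Heckman function.

\begin{lem}[Packing surgery sites]\label{lem_packII}
Let $m=2$ and fix $\rho_0>0$. There is $c>0$ such that, for all small $\rho$, the
set $U_{\rho_0}$ contains at least $c\rho^{-3/2}$ disjoint images of $U_\rho$ under
equivariant symplectic embeddings that preserve the moment map.
\end{lem}

\begin{proof}
Let $S=S^3/S^1$ be the isotropic sphere in the reduced space at level zero, and
let $L$ be its symplectic normal bundle, of degree $-2$. The ordinary normal bundle
of $S$ is $T^*S\oplus L$. By prescribing a $1$-jet along $S$, we can realize any
section of the form $(df,g)$ as the normal component of a Hamiltonian vector field.
We first find three such sections that are linearly independent at every point.

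View $S$ as the unit sphere with coordinates $s_1,s_2,s_3$, and put
\[
(f_1,f_2,f_3)=(s_1,\ s_2,\ s_1s_3).
\]
This map is an immersion except at the two points $(0,\pm1,0)$. Let
$\nu\colon S\to\R^3$ be the cross product of its derivatives along an oriented
orthonormal frame. Near the two singular points, $\nu$ is a nowhere vanishing
multiple of
\[
\big((s_3^2-s_1^2)/s_2,\ -s_1,\ -s_3/s_2\big).
\]
In particular, $\nu_2$ and $\nu_3$ are local coordinates there.

Since $L$ has degree $-2$, it has a section $\lambda$ that vanishes exactly at
these two points, both times transversally. We claim that
$\lambda=\sum\nu_ig_i$ for some sections $g_i$ of $L$, with $g_2,g_3$ independent
at the two points. Near each of them, transversality gives
$\lambda=\nu_2g_2+\nu_3g_3$ with $g_2,g_3$ a frame, and we set $g_1=0$. Elsewhere
we take $g_i=\nu_i\lambda/|\nu|^2$. A partition of unity combines these choices.

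Suppose that $\sum e_i(df_i,g_i)=0$ at some point, with $e\in\R^3$. At an
immersive point $e$ is a multiple of $\nu$, and $\lambda\ne0$ forces $e=0$. At a
singular point $e_1=0$, and the independence of $g_2,g_3$ forces $e=0$. So the
three sections are independent.

Lift the corresponding Hamiltonians to invariant, compactly supported functions
$F_i$ on $U_{\rho_0}$. Let $\phi_e$ be the time one flow of $\sum e_iF_i$. It is
equivariant and preserves the moment map. The map $(e,x)\mapsto\phi_e(x)$ embeds
$B\times S^3$ for some closed ball $B\subset\R^3$ about the origin. Hence, for a
fixed Riemannian metric and $e,e'\in B$,
\[
\operatorname{dist}(\phi_eS^3,\phi_{e'}S^3)\ge c'|e-e'|
\]
with $c'>0$. The set $\phi_eU_\rho$ lies within distance $c''\sqrt\rho$ of
$\phi_eS^3$, uniformly in $e$. Now let $e$ run over a cubic grid in $B$ with
spacing $3c''\sqrt\rho/c'$.
\end{proof}

\section{The examples}

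\subsection{Defining the fillings $W(k,R,T)$}

We first modify the product $Z\times S^1\times\R$, on which the circle acts on the
second factor with moment map $t$.

\begin{lem}[Local block]\label{lem_block}
There are $A\ge1$ and $\delta\in(0,1)$ with the following property. In
$Z\times S^1\times(-\infty,3+\delta]$, the set $D_A\times S^1\times[0,3+\delta]$
can be replaced by a compact set so that the result is a Hamiltonian circle
manifold with exactly four fixed points:
\[
\begin{array}{c|cccc}
 & p_1&p_2&p_3&p_4\\ \hline
\text{level}&1&2&3&3+\delta/2\\
\text{weights}&(-1,1,1,2)&(-2,1,1,1)&(-1,-1,2,1)&(-2,1,1,1)
\end{array}
\]
The action is free above level $3+\delta/2$, and every equivariant class $\alpha$
of degree two satisfies
\begin{equation}\label{eq_rel}
\alpha(p_3)=\alpha(p_2)-\la\alpha,C\ra.
\end{equation}
\end{lem}

\begin{proof}
The moment polyhedron of the toric manifold $Z$ contains arbitrarily large cubes in
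its interior. The preimage of such a cube is a product of three annuli of large
area. So $Z\setminus C$ contains a Darboux ball $\{x_1+x_2+x_3<4\}$. Perform the
cut \eqref{eq_cutII} in this ball, for $t<4$. This creates $p_1$ and $p_2$, and the
action is free above level $2$.

By \eqref{eq_up}, the reduced spaces above level $2$ contain a sphere $\ell$ with
$\la\alpha,\ell\ra=\alpha(p_2)$ and $\la c_1,\ell\ra=1$. The sphere $C$ is
unaffected by the cut. Hence the spherical class $S=C-\ell$ satisfies
\[
\la\omega_t,S\ra=1-(t-2)=3-t,\qquad\la u,S\ra=-1,\qquad\la c_1,S\ra=-1.
\]
Apply Lemma~\ref{lem_site} with $t_0=3$ and $m=1$. Then apply
Proposition~\ref{prop_surgery} with $\delta$ small and $\epsilon=\delta/4$. This
creates $p_3$ and $p_4$ and gives \eqref{eq_rel}. All changes take place in a
compact set at levels at least $1$, so a sufficiently large $A$ works.
\end{proof}

Fix these $A$ and $\delta$, and let $\gamma$ be the constant of
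Lemma~\ref{lem_packI}.

For $\eta,r>0$, let $Z(\eta,r)$ be obtained by reducing $\C^2\times\C^2$ at
$|z|^2-|w|^2=\eta$ and then cutting at $|w|^2\le r$. It is a toric
$\C P^2$-bundle over $\C P^1$, and
\begin{equation}\label{eq_vol}
\int_{Z(\eta,r)}\omega^3=6\int_0^rx(\eta+x)\,dx=3\eta r^2+2r^3.
\end{equation}
The function
\[
h=|z_1|^2-|z_2|^2+2|w_1|^2-2|w_2|^2
\]
is nonconstant on every edge of the moment polytope. It therefore generates a
circle action with isolated fixed points. Note that $|h|\le3r+\eta$.

Give $W_0=Z(1,R)\times\C$ the diagonal action, with moment map $H=h+|v|^2$. Above
level $3R+1$ we have $v\ne0$. There the slice $\{v\in\R_{>0}\}$ identifies $W_0$,
equivariantly and symplectically, with the product
\[
Z(1,R)\times S^1\times(3R+1,\infty).
\]

\begin{defn}
Let $k\ge1$, $R\ge\gamma k$ and $T\ge3R+6$, and put $K=k^3$. By
Lemma~\ref{lem_packI}, choose $K$ disjoint copies of $D_A$ in
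$\{|w|^2<R\}\subset Z(1,R)$. The Hamiltonian filling $W(k,R,T)$ is obtained from
$(W_0)_{\le T}$ by inserting the block of Lemma~\ref{lem_block} over each copy,
shifted so that its top level is $T$.
\end{defn}

The action on $W(k,R,T)$ is free above level $T-\delta/2$.

\subsection{Computing the Lefschetz forms}

Write $W=W(k,R,T)$. The space $\HS^2(W_0)$ has dimension three. It has linear
coordinates $(\eta,r,s)$ in which, for $\eta,r>0$, the point $(\eta,r,s)$ is the
class $\omega_s$ of $Z(\eta,r)\times\C$. By Lemma~\ref{lem_kirwan}(1), we obtain
coordinates on $\HS^2(W)$ by adding
\[
a_i=\alpha(p_1^i),\qquad b_i=\alpha(p_2^i),\qquad d_i=\alpha(p_4^i),
\qquad 1\le i\le K,
\]
where the superscript labels the block. The class $\omega_T$ has coordinates
\begin{equation}\label{eq_class}
\eta=1,\quad r=R,\quad s=T,\quad a_i=2+\delta,\quad b_i=1+\delta,\quad
d_i=\delta/2.
\end{equation}

Let $E$ be the coordinate axis of $s$. The class $u$ vanishes on the product part
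of $W_0$, so its restriction to the levels below the blocks extends by zero to
$W$. This extension spans $E$. Thus $E$ maps to zero in $H^2(X_T)$.

\begin{lem}[Volume polynomials]
We have
\begin{align*}
V_3&=3\eta r^2+2r^3
+\frac12\sum_{i=1}^K\big((b_i-\eta)^3-a_i^3-b_i^3-d_i^3\big),\\
V_4&=4s(3\eta r^2+2r^3)
+\frac12\sum_{i=1}^K\big((b_i-\eta)^4-a_i^4-b_i^4-d_i^4\big).
\end{align*}
\end{lem}

\begin{proof}
By localization on $Z(\eta,r)$, the fixed points of $W_0$ contribute
\eqref{eq_vol} to $V_3$. The $s$-derivative of their contribution to $V_4$ is four
times \eqref{eq_vol}. That contribution vanishes at $s=0$. Indeed, exchanging
$z_1$ with $z_2$ and $w_1$ with $w_2$ negates $h$ and the three weights on
$Z(\eta,r)$, so the terms cancel in pairs.

Each packed copy of $C$ is homologous to $C$, so $\alpha$ takes the value $\eta$ on
it. By \eqref{eq_rel} we have $\alpha(p_3^i)=b_i-\eta$. Finally, the products of
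the weights at $p_1,\dots,p_4$ are $-2,-2,2,-2$.
\end{proof}

Let $\Delta_3$ be the Hessian determinant of $V_3$ on $\HS^2(W)/E$, and let
$\Delta_4$ be that of $V_4$ on $\HS^2(W)$.

\begin{lem}[Hessian determinants]\label{lem_det}
For fixed $k$, the numbers $\Delta_3(\omega_T)$ and $\Delta_4(\omega_T)$ are
equal, up to nonzero factors whose signs do not depend on $R$ and $T$, to
\begin{align*}
\sigma_3&=K\delta(1+\delta)-\frac{2R^2}{1+2R},\\
\sigma_4&=K\,\frac{\delta^2(1+\delta)^2}{1+2\delta}-\frac{TR^2(3+2R)}{(1+R)^2}.
\end{align*}
\end{lem}

\begin{proof}
We evaluate at \eqref{eq_class} and take the Schur complement of the block of all
variables other than $\eta$.

For $V_3$ this block is diagonal. Its entry for $r$ is $6+12R$, and its entries
for $a_i,b_i,d_i$ are $-3a_i,\,-3,\,-3d_i$. The nonzero second derivatives
involving $\eta$ are
\[
\partial_\eta^2V_3=3K\delta,\qquad\partial_\eta\partial_rV_3=6R,\qquad
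\partial_\eta\partial_{b_i}V_3=-3\delta.
\]
The Schur complement is therefore
\[
3K\delta+3K\delta^2-\frac{6R^2}{1+2R}=3\sigma_3.
\]

For $V_4$ the block has diagonal entries $-6a_i^2,\,-6(1+2\delta),\,-6d_i^2$,
together with the matrix
\[
B=24\begin{pmatrix}T(1+2R)&R(1+R)\\R(1+R)&0\end{pmatrix}
\]
in the variables $(r,s)$. We have $\partial_\eta^2V_4=6K\delta^2$ and
$\partial_\eta\partial_{b_i}V_4=-6\delta^2$. The mixed derivatives of $\eta$ with
$(r,s)$ form the vector $g=(24RT,\,12R^2)$. The Schur complement is
\[
6K\delta^2+\frac{6K\delta^4}{1+2\delta}-g^{\rm t}B^{-1}g,
\qquad\text{where}\quad
g^{\rm t}B^{-1}g=\frac{6TR^2(3+2R)}{(1+R)^2}.
\]
This equals $6\sigma_4$. In both cases the determinant of the block is nonzero and
has constant sign.
\end{proof}

\subsection{Failure of hard Lefschetz}

\begin{thm}\label{thm_quot}
For every $n\ge4$ there is a Hamiltonian filling of dimension $2n$, with free
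action on its boundary, such that the closed symplectic manifold $X_T$ does not
satisfy hard Lefschetz in degree two.
\end{thm}

\begin{proof}
For $k$ large we have $\sigma_3>0$ at $R=\gamma k$, since the first term has order
$k^3$ and the second has order $k$. Fix such a $k$. Choose $R_1>\gamma k$ at which
$\sigma_3<0$, and consider the fillings
\[
W(k,R,3R+6),\qquad \gamma k\le R\le R_1.
\]
They all have the same polynomial $V_3$, and the coordinates of $\omega_T$ depend
continuously on $R$. By Lemma~\ref{lem_det}, $\Delta_3(\omega_T)$ has opposite
signs at the two ends, so it vanishes for some $R$. Lemma~\ref{lem_hess} proves the
theorem for $n=4$.

Now replace each member $W$ of this family by $(W\times S^2)_{\le T}$, using the
same small area $\epsilon$ throughout. The action stays free near the boundary,
uniformly in $R$, and $E$ still maps to zero there. The number $V_3(\omega_T)$ is
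positive because it is a multiple of a symplectic volume. So by
Lemma~\ref{lem_stab}, the new Hessian determinant again has opposite signs at the
two ends when $\epsilon$ is small. Repeating this step $n-4$ times and applying
Lemma~\ref{lem_hess} gives the general case.
\end{proof}

\begin{rem}
The bound $n\ge4$ is sharp. For $n\le3$ the space $X_T$ has dimension at most four
and no odd cohomology, so it satisfies hard Lefschetz.
\end{rem}

\begin{thm}\label{thm_closed}
For every $n\ge4$ there is a closed simply connected symplectic manifold $M$ of
dimension $2n$ with a Hamiltonian circle action such that
\begin{itemize}
\item every fixed point outside the maximum of the moment map is isolated,
\item the map $[\omega]^{n-2}\colon H^2(M)\to H^{2n-2}(M)$ is not an isomorphism.
\end{itemize}
For $n=4$ one can also arrange that every component of the fixed set satisfies hard
Lefschetz.
\end{thm}

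\begin{proof}
Take $R=\gamma k$. At $T=3R+6$, the first term of $\sigma_4$ has order $k^3$ and
the second has order $k^2$. Fix $k$ so large that $\sigma_4>0$ there and also
$\sigma_3>0$. Choose $T_1>3R+6$ at which $\sigma_4<0$. Then $\Delta_4(\omega_T)$
changes sign along the family
\[
W(k,R,T),\qquad 3R+6\le T\le T_1.
\]
Let $W$ be a member at which it vanishes, and let $M=\overline W$. By
Lemma~\ref{lem_hess}, applied with the zero subspace, $M$ violates hard Lefschetz
in degree two.

The only fixed component of positive dimension is the six-manifold $X_T$. It
satisfies hard Lefschetz in degree two because $\sigma_3\neq0$. It has no odd
cohomology, so it satisfies hard Lefschetz in all degrees.

For $n>4$, stabilize the family $n-4$ times before cutting. As in the previous
proof, Lemma~\ref{lem_stab} preserves the change of sign.
\end{proof}

\subsection{Failure of log-concavity}

\begin{thm}\label{thm_DH}
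For every $n\ge4$ there is a Hamiltonian filling of dimension $2n$ whose
Duistermaat--Heckman function has a strict local minimum at an interior regular
value. In particular, this function is not log-concave.
\end{thm}

\begin{proof}
Start with $\C^4$ and the action of weights $(1,1,1,1)$. An orbit at level $1$ has
a product neighborhood $B\times S^1\times I$, where $B$ is a six-dimensional
Darboux ball and $I$ is an open interval containing $1$. The ball $B$ contains on
the order of $k^3$ disjoint copies of $\{x_1+x_2+x_3<4/k\}$. Fix $k\ge3$ so large
that there are $k^2-3$ such copies and $[1-3/k,1+1/k]\subset I$.

Work below level $1+1/k$. Perform the cut \eqref{eq_cutI} with $t_1=1-2/k$ in one
copy, and with $t_1=1-1/k$ in the other $k^2-4$ copies. Let $\ell_1$ be the sphere
\eqref{eq_up} of the first cut, and let $\ell_2$ be that of one of the others. The
class $S=\ell_1-2\ell_2$ satisfies
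\[
\la\omega_t,S\ra=1-t,\qquad\la u,S\ra=-1,\qquad\la c_1,S\ra=-2.
\]

By Lemmas~\ref{lem_site} and \ref{lem_packII}, there is $c>0$ such that, for all
small $\delta$, level $1$ carries $K\ge c\,\delta^{-3/2}$ disjoint surgery sites
$U_{2\delta}$ with $m=2$. Apply Proposition~\ref{prop_surgery} at each site, with
$\epsilon=\delta$. The result is a Hamiltonian filling with top level $1+\delta$.
It has $K$ new fixed points at level $1$, each with weights $(-1,-1,2,2)$.

For $0<s\le\delta$, Lemma~\ref{lem_kirwan}(2) gives
\begin{align*}
6\operatorname{vol}(X_{1+s})
&=(1+s)^3-\Big(\frac2k+s\Big)^3-(k^2-4)\Big(\frac1k+s\Big)^3+\frac K4s^3\\
&=\text{const}-3\Big(k-1-\frac2k\Big)s^2+\Big(\frac K4-k^2+4\Big)s^3.
\end{align*}
For $K$ large this has a strict local minimum at
\[
s_*=\frac{2(k-1-2/k)}{K/4-k^2+4}>0.
\]
Since $s_*=O(\delta^{3/2})$, we have $s_*<\delta$ when $\delta$ is small. This
proves the case $n=4$.

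By \eqref{eq_stab}, taking the product with a sphere of area $\epsilon$ replaces
the Duistermaat--Heckman function $f(t)$ by $\int_0^\epsilon f(t-s)\,ds$ near the
minimum. After division by $\epsilon$, this converges smoothly to $f$ there as
$\epsilon\to0$. The minimum is nondegenerate, so it persists for small $\epsilon$.
The general case follows by induction.
\end{proof}

\end{document}
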